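\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ot}{\otimes}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Un}{\mathcal{U}_q(\mathfrak{n})}
\newcommand{\Ub}{\mathcal{U}_q(\mathfrak{b})}
\newcommand{\Oq}{\mathcal{O}^{\circ}_q(G)}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\Dom}{Dom}
\newtheorem{thm}{Theorem}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\begin{center}
{\large\bf Powers of coproducts and their application to\\
the Stone--von Neumann problem for split real quantum groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
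\end{center}

\begin{abstract}
We classify the integrable representations, by non--negative self--adjoint
operators, of the nilpotent and Borel subalgebras of $\mathcal U_q(\fg)$ for
$|q|=1$ and every simple Lie algebra $\fg$. All of them are of type~I. The
irreducible ones are labelled by an element of the Weyl group and a central
character. The main tool is a product of imaginary powers of coproducts, of the
kind which solves the intertwining relations of the lattice Liouville and
Volterra models. At large spectral parameters such a product recovers the
individual terms of the coproducts. We deduce that Ip's conjectural higher rank
Stone--von Neumann theorem fails in every simply laced type of rank at least
three, and we give the complete list which replaces it. A split real analogue of
Soibelman's classification for the quantized function algebra follows as well.
\end{abstract}

{\small\tableofcontents}

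\section{Introduction: motivation and outline of main results}

A \emph{Weyl pair} consists of two positive self--adjoint operators such that
\begin{equation}\label{weyl}
 x^{\ii t}\,y\,x^{-\ii t}=e^{-\theta t}\,y\,,\qquad t\in\R\,.
\end{equation}
This is the integrated form of the relation $xy=e^{\ii\theta}yx$. For
$\theta\ne0$ the Stone--von Neumann theorem says that there is exactly one
irreducible pair. In other words, the Borel subalgebra of
$\mathcal U_q(\mathfrak{sl}(2,\R))$, $|q|=1$, has a unique irreducible integrable
representation by positive operators.

For a simple Lie algebra $\fg$, the Borel subalgebra $\Ub$ has self--adjoint
generators $e_j$ and $K_j$. They obey the quantum Serre relations and
\begin{equation}\label{borel}
 K_iK_j=K_jK_i\,,\qquad K_i\,e_j=q^{(\alpha_i,\alpha_j)}e_j\,K_i\,,
\end{equation}
and the coproduct of $e_j$ is $\Delta(e_j)=e_j\ot K_j+1\ot e_j$. The $e_j$ alone
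generate the subalgebra $\Un$. The basic examples of representations are the
restrictions of the positive representations $\CP_\lambda$ of Frenkel and
Ip~\cite{FI,I1}. Ip showed that these restrictions do not depend on $\lambda$. He
conjectured, as a higher rank Stone--von Neumann theorem, that every irreducible
positive representation of $\Ub$ in which the relations hold in Weyl form is a
direct integral summand of $\CP_0$ \cite[Conjecture~3.2]{I2}.

The difficulty is that the $e_j$ do not form Weyl pairs. In the known examples
they are \emph{sums} of operators which do. The Weyl form of a Serre relation
supplies summands for two generators at a time, and nothing in it says that the
choices for different pairs fit together.

Classification theorems are known for the compact real form, where they are due
to Soibelman~\cite{So}, and for $SL_q(2,\R)$, where they are due to
Schm\"udgen~\cite{Sc}. In higher rank at $|q|=1$, the results known to us concern
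particular representations. For suitable reduced words of the longest element,
the sums $e_j$ were shown to generate the same von Neumann algebra as their
summands, in type $A$ by De~Commer, Schrader, Shapiro and Voigt~\cite{DSSV}, and
in the classical types by De~Commer, Janssens and Malfait~\cite{DJM}. Ip and
Tan~\cite{IT} proved the irreducibility of $\CP_\lambda$ in type~$A$. The
parabolic representations of~\cite{I4} are smaller than $\CP_\lambda$, which
already suggests that the conjectured list is incomplete.

Our purpose is to determine \emph{all} integrable representations. We borrow the
main idea from Bytsko~\cite{By}. In a positive representation a coproduct $u+v$
can be raised to a complex power, and this power, twisted by monomials, is a
fundamental R--operator. It differs from the same power of $u$ only by a ratio of
two quantum dilogarithms, whose arguments contain the spectral parameter. We use
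such operators to take a coproduct apart. They belong to the von Neumann algebra
of the sums, whereas at extreme values of the spectral parameter they turn into
powers of a single summand, up to a fixed unitary factor.

The outcome is the following list of irreducible representations. Here $W$ is the
Weyl group, acting on the real span $\fh$ of the roots, and $\Oq$ is the quantized
function algebra in Gauss coordinates:
\begin{equation}\label{list}
\begin{array}{lll}
 \Un: & w\in W, & \chi\in\ker(w+1)^*,\\
 \Ub: & w\in W, & \chi\in\ker(w-1)^*,\\
 \Oq: & w,w'\in W,\quad & \chi\in\ker(ww'-1)^*.
\end{array}
\end{equation}
Only the longest element $w_0$ occurs in $\CP_0$. The conditions in Ip's
conjecture, on the other hand, admit exactly those $w$ which dominate
$s_is_js_i$ in the Bruhat order for every edge of the Dynkin diagram. These
conditions are written out in \cite{I2} for simply laced $\fg$ only. We work with
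an exponentiated form of the Serre relations which makes sense in all types, and
prove that it follows from them.

We proceed in the following order. First, we introduce chains of Weyl operators
and define integrability. Next, we use powers of coproducts to show that a chain
with a reduced word is determined by its sums (Theorem~\ref{REC}). We then prove
that every integrable representation comes from chains (Theorem~\ref{MAIN}).
Finally, we derive the list \eqref{list} and settle Ip's conjecture
(Theorems~\ref{IRR} and~\ref{IP}). The facts about the quantum dilogarithm which
we need, and one computation in rank two, are collected in the Appendix.

\section{Chains and integrable families}

\subsection{Chains and their sums}

Let $\alpha_j$, $j\in I$, be the simple roots, with $(\alpha,\alpha)=2$ for long
roots, and put $a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$. Let $m_{ij}$ be
the order of $s_is_j$, let $N=\ell(w_0)$, and define $j^*$ by
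$w_0\alpha_j=-\alpha_{j^*}$. Throughout,
\[
 q=e^{\ii\gamma},\quad \gamma\in(0,\pi),\qquad
 \gamma_j=\tfrac12(\alpha_j,\alpha_j)\,\gamma,\qquad q_j=e^{\ii\gamma_j}.
\]
Roots of unity are allowed.

A \emph{non--negative} operator is a self--adjoint operator $\ge0$. We call it
\emph{positive} if its kernel is zero. For positive $x$ and non--negative $y$, the
relation $xy=q^{c}yx$ always means \eqref{weyl} with $\theta=c\gamma$. A
\emph{Weyl system} is a finite set of positive operators, any two of which obey
such a relation. Its monomials are the positive operators
$\no{x^ay^b\cdots}=\exp(a\log x+b\log y+\cdots)$. If $xy=q^cyx$, then $\no{xy}$ is
the closure of $q^{-c/2}xy$. Sums of non--negative operators are understood as
sums of quadratic forms. This addition is commutative and associative, and it
commutes with unitary conjugation.

Let $S_j$ be the quantum dilogarithm with parameter $q_j$ (see
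Appendix~\ref{ApA}). It is a continuous function on $[0,\infty)$ with $|S_j|=1$
and $S_j(0)=1$. If $u,v$ are positive, $uv=q_j^2vu$, and $r=\no{u^{-1}v}$, then
\begin{gather}
 u+v=S_j(r)\,u\,S_j(r)^{-1}=S_j(r^{-1})^{-1}\,v\,S_j(r^{-1})\,,\label{sum}\\
 S_j(u+v)=S_j(u)\,S_j(v)\,.\label{exp}
\end{gather}

\begin{defn}\label{CHAIN}
A \emph{family} is a collection $e=(e_j)_{j\in I}$ of non--negative operators on a
Hilbert space $\CH$. A \emph{chain} with word $(j_1,\dots,j_m)$ is a sequence of
positive operators $x_1,\dots,x_m$ such that
\begin{equation}\label{chain}
 x_k\,x_l=q^{(\alpha_{j_k},\alpha_{j_l})}\,x_l\,x_k\,,\qquad k<l\,.
\end{equation}
We call $x_k$ a \emph{letter} of \emph{colour} $j_k$. The \emph{sums} of the chain
are the operators $e_j=\sum_{j_k=j}x_k$, an empty sum being zero.

A family has \emph{type} $w\in W$ if it consists of the sums of a chain whose word
is a reduced word for $w$. It is \emph{standard} if it is a direct sum of families
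of type $w$ on subspaces $\CH_w$, $w\in W$, some of which may be zero.
\end{defn}

The sums of a chain are iterated coproducts of the generators, evaluated in
representations in which only one $e_j$ is non--zero. Algebraically, this is
Feigin's homomorphism, and the sums satisfy the Serre relations (see
\cite{IM,Be}).

A bounded operator $Z$ \emph{intertwines} the families $e$ and $e'$ if
$Z\varphi(e_j)=\varphi(e_j')Z$ for all $j$ and all bounded Borel functions
$\varphi$. A unitary $U$ \emph{rescales} $e$ by $\kappa\in\R_{>0}^I$ if
$Ue_jU^{-1}=\kappa_je_j$ for all $j$. We use the same words for chains, a letter
of colour $j$ being multiplied by $\kappa_j$.

\begin{lem}\label{BRAID}
Let $i\ne j$. For every chain with word $(i,j,i,\dots)$ of length $m_{ij}$ there
is a chain with word $(j,i,j,\dots)$ of the same length which has the same sums.
\end{lem}
\noindent
We prove this in Appendix~\ref{ApB}.

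\subsection{Integrated Serre relations}

For a family $e$ on $\CH$ and a chain $b$ with word $(j_1,\dots,j_m)$ on another
space $\CK$, consider the following unitary operator on $\CH\ot\CK$:
\begin{equation}\label{E}
 E(e,b)=S_{j_1}(e_{j_1}\ot b_1)\cdots S_{j_m}(e_{j_m}\ot b_m)\,.
\end{equation}
It is the operator version of Berenstein's group--like element~\cite{Be}. For
formal power series, the Serre relations make this element depend on $b$ only
through its sums. We take the rank two case of this property as their
exponentiated form.

\begin{defn}\label{INT}
A family $e$ is \emph{integrable} if $E(e,b)=E(e,b')$ for all $i\ne j$ and all
pairs of chains $b,b'$ as in Lemma~\ref{BRAID}.
\end{defn}

\begin{propn}\label{PAIR}
Suppose that each pair $(e_i,e_j)$, $i\ne j$, is a standard family for the root
system spanned by $\alpha_i,\alpha_j$. Then $e$ is integrable.
\end{propn}

\begin{proof}
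We may assume that $e_i$ and $e_j$ are the sums of a chain $x$. By \eqref{exp},
$E(e,b)$ is the product of the factors $S_{j_k}(x_l\ot b_k)$ over the pairs of
letters of equal colour, ordered first by $k$ and then by $l$. If $l<l'$ and
$k>k'$, then $x_l\ot b_k$ commutes with $x_{l'}\ot b_{k'}$ by \eqref{chain}. Hence
the factors may be ordered first by $l$ and then by $k$. Now \eqref{exp} turns the
product over $k$ into a single dilogarithm, whose argument is $x_l$ tensored with
one of the sums of $b$.
\end{proof}

For $a_{ij}=0$, a pair is standard if and only if $e_i$ and $e_j$ commute
strongly. For a simple edge, the conditions in Ip's conjecture lead to the same
notion.

\begin{propn}\label{SERRE}
Let $a_{ij}=a_{ji}=-1$ and put $p=q_i=q_j$. The pair $(e_i,e_j)$ has type
$s_is_js_i$ if and only if $e_i,e_j$ are positive and there are positive operators
$e_{ij},e_{ji}$ such that the following conditions hold, together with those
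obtained by exchanging $i$ and $j$:\\
i) some common core $\CD$ of the four operators is invariant under $e_i$ and
$e_j$, and on this core
\[
 e_{ij}=\frac{p^{1/2}e_je_i-p^{-1/2}e_ie_j}{p-p^{-1}}\,;
\]
ii) $e_i\,e_{ij}=p^{-1}e_{ij}\,e_i$ and $e_j\,e_{ij}=p\,e_{ij}\,e_j$ in the sense
of \eqref{weyl}.
\end{propn}

\begin{proof}
Assume i) and ii). The expression for $e_{ji}$ defines a symmetric operator on
$\Dom(e_ie_j)\cap\Dom(e_je_i)$. It extends the essentially self--adjoint operator
$e_{ji}|_{\CD}$, so its closure is $e_{ji}$. The unitaries $e_{ij}^{\ii t}$
rescale $e_i$ and $e_j$ by mutually inverse factors. Hence they commute with this
operator, and $e_{ij}$ commutes strongly with $e_{ji}$. Thus $e_i,e_{ij},e_{ji}$
form a Weyl system, and
\[
 u=\no{e_i^{-1}e_{ji}}\,,\qquad e_i\,,\qquad v=\no{e_i^{-1}e_{ij}}
\]
is a chain with word $(j,i,j)$. We claim that $e_j=u+v$.

Let $\psi\in\CD$. The vector
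$\eta=e_ie_j\psi=(p^{-1/2}e_{ij}+p^{1/2}e_{ji})\psi$ lies in $\Dom(e_i^{-1})$. Put
$r=\no{e_{ji}e_{ij}^{-1}}$. Then
\[
 p^{-1/2}e_{ij}\psi=(1+p\,r)^{-1}\eta\,,\qquad e_i^{-1}r=p^{-2}\,r\,e_i^{-1}.
\]
Since $\gamma_i<\pi$, the function $(1+p\,e^{\xi})^{-1}$ is bounded and analytic
in the strip $-2\gamma_i\le\operatorname{Im}\xi\le0$. Therefore $(1+p\,r)^{-1}$
preserves $\Dom(e_i^{-1})$, which is the Hardy space of this strip in the variable
$\xi=\log r$. So $e_{ij}\psi$ and $e_{ji}\psi$ both lie in $\Dom(e_i^{-1})$, and
\[
 e_j\psi=p^{-1/2}e_i^{-1}e_{ij}\psi+p^{1/2}e_i^{-1}e_{ji}\psi=v\psi+u\psi\,.
\]
The claim follows because $\CD$ is a core for $e_j$.

Conversely, by Lemma~\ref{BRAID} a pair of type $s_is_js_i$ comes from a chain
$(u,e_i,v)$. Put $e_{ij}=\no{e_iv}$ and $e_{ji}=\no{ue_i}$, and let $\CD$ be the
common domain of all monomials. The relations in i) and ii) follow from
\eqref{chain}. Averaging over the Weyl unitaries with Gaussian weights shows that
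$\CD$ is a joint core for any finite set of monomials. It is also a core for
$u+v$, since $\Dom(u+v)=\Dom u\cap\Dom v$ by Lemma~\ref{DIL}.
\end{proof}

\section{Powers of coproducts and recovery of letters}

\subsection{The limit of large spectral parameters}

Fix a word $(j_1,\dots,j_m)$. If the colour $j_l$ occurs again after position $l$,
let $l^+$ be its next position and put
\[
 L_l(t)=t_l+t_{l^+}+\sum_{l<p<l^+}a_{j_lj_p}\,t_p\,,\qquad t\in\R^m.
\]

\begin{lem}\label{CONE}
If the word is reduced, there is $T\in\R^m$ with $T_k>0$ for all $k$ and
$L_l(T)<0$ for all $l$.
\end{lem}

\begin{proof}
Let $\rho$ be the Weyl vector, $\rho_k=s_{j_k}\cdots s_{j_1}\rho$, and
$T^0_k=\langle\rho_{k-1},\alpha_{j_k}^\vee\rangle$. These numbers are positive
because the word is reduced. From $\rho_k=\rho_{k-1}-T_k^0\alpha_{j_k}$ we get
$L_l(T^0)=0$. The forms $L_l$ are linearly independent, since $L_l$ contains $t_l$
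and no earlier variable. Hence a small perturbation of $T^0$ has the required
properties.
\end{proof}

These inequalities describe the interior of Lusztig's cone~\cite{L1}. The point
$T^0$ consists of the exponents in Verma's identities.

\begin{thm}\label{REC}
Let $x$ and $x'$ be chains with the same reduced word, and let $e$ and $e'$ be
their sums. A bounded operator intertwines $e$ and $e'$ if and only if it
intertwines $x$ and $x'$. In particular, $x$ is determined by $e$ and the word,
and $x$ and $e$ generate the same von Neumann algebra.
\end{thm}

\begin{proof}
Put $r_l=\no{x_l^{-1}x_{l^+}}$. By \eqref{chain},
\begin{equation}\label{scale}
 x_p^{-\ii t}\,r_l\,x_p^{\ii t}=e^{2\gamma_{j_l}c\,t}\,r_l\,,\qquad
 c=\begin{cases}1,&p=l,\ l^+,\\ a_{j_lj_p},&l<p<l^+,\\ 0,&\text{otherwise.}
 \end{cases}
\end{equation}
Fix a position $k$ of colour $j$, and let $l_1<\dots<l_n$ be the earlier positions
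of this colour. Starting from $x_k$, we use \eqref{sum} to add the later letters
of colour $j$ one at a time, and then the earlier ones. This gives
\begin{equation}\label{AB}
\begin{gathered}
 e_j=A_kB_k\,x_k\,B_k^{-1}A_k^{-1}\,,\\
 A_k=S_j(r_{l_1}^{-1})^{-1}\cdots S_j(r_{l_n}^{-1})^{-1},\qquad
 B_k=\cdots S_j(r_{k^+})\,S_j(r_k)\,.
\end{gathered}
\end{equation}
The ``if'' part follows at once.

For the converse, we compare a product of powers of coproducts with the
corresponding product of powers of letters:
\begin{equation}\label{R}
 \mathsf R(t)=e_{j_m}^{\ii t_m}\cdots e_{j_1}^{\ii t_1}\,,\qquad
 M_k(t)=x_k^{\ii t_k}\cdots x_1^{\ii t_1}\,,\qquad M=M_m\,.
\end{equation}
The operator $M(t)^{-1}\mathsf R(t)$ is the product, over $k=m,\dots,1$, of
\begin{equation}\label{factor}
 M_k^{-1}\,e_{j_k}^{\ii t_k}\,M_{k-1}=
 \bigl(M_k^{-1}A_kB_kM_k\bigr)\,
 \bigl(M_{k-1}^{-1}B_k^{-1}A_k^{-1}M_{k-1}\bigr)\,.
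\end{equation}
Take $T$ from Lemma~\ref{CONE}, fix $s\in\R^m$, put $t=s-\tau T$, and let
$\tau\to+\infty$. Then $t_k\to-\infty$ and $L_l(t)\to+\infty$. By \eqref{scale},
the conjugations in \eqref{factor} act on the arguments of the dilogarithms as
follows.

An argument $r_l^{-1}$ in $A_k$ is multiplied by $e^{-2\gamma_jL_l(t)}$, except in
the second bracket for $l^+=k$, where the factor is
$e^{-2\gamma_j(L_l(t)-t_k)}$. Both factors tend to zero. In the first bracket the
argument $r_k$ is multiplied by $e^{2\gamma_jt_k}$, which also tends to zero. All
other arguments are unchanged.

Since $S_j(0)=1$, the operator \eqref{factor} converges strongly to
$B_{k^+}B_k^{-1}$, or to $1$ if $k^+$ does not exist. Thus
\begin{equation}\label{Omega}
 M(s-\tau T)^{-1}\,\mathsf R(s-\tau T)\ \longrightarrow\ \Omega(x)\,,
\end{equation}
where $\Omega(x)$ is a product of factors $S_{j_l}(r_l)^{\pm1}$ which is
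prescribed by the word and does not depend on $s$. The limit is unitary, so the
inverses converge strongly too.

By \eqref{chain}, $M(-\tau T)^{-1}M(s-\tau T)=c(\tau,s)\,M(s)$, where the phase
$c(\tau,s)$ is the same for all chains with the given word. Hence
\begin{equation}\label{ratio}
 c(\tau,s)^{-1}\,\mathsf R(-\tau T)^{-1}\,\mathsf R(s-\tau T)\ \longrightarrow\
 \Omega(x)^{-1}M(s)\,\Omega(x)\,.
\end{equation}
The left hand side involves only the sums. Therefore an intertwiner $Z$ of $e$ and
$e'$ intertwines the chain $y_k=\Omega(x)^{-1}x_k\Omega(x)$ with the analogous
chain $y'$. Now
$\Omega(y)=\Omega(x)^{-1}\Omega(x)\Omega(x)=\Omega(x)$. So
$x_k=\Omega(y)\,y_k\,\Omega(y)^{-1}$, and the same formula expresses $x'$ through
$y'$. Consequently $Z$ intertwines $x$ and $x'$.
\end{proof}

\begin{rem}
Theorem~\ref{REC} extends the generation results of \cite{DSSV,DJM} to every
reduced word in every type. We will need it for all elements of $W$, not only for
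$w_0$. Complex powers of the generators were used for algebraic purposes
in~\cite{IM}.
\end{rem}

\subsection{Moves on chains and uniqueness of type}

The \emph{Demazure product} of a word is computed from left to right by the rule
that $w*s_j$ is the longer of $w$ and $ws_j$.

\begin{propn}\label{MOVES}
i) A unitary which rescales the sums of a chain with a reduced word rescales its
letters by the same factors.\\
ii) A family of type $w$ comes from a unique chain for each reduced word of $w$.\\
iii) The sums of an arbitrary chain form a family whose type is the Demazure
product of the word.
\end{propn}

\begin{proof}
Part i) is Theorem~\ref{REC}, applied to the chain and its rescaling.

We define two moves on chains. A \emph{braid move} applies Lemma~\ref{BRAID} to a
block of consecutive letters. The imaginary powers of a letter outside the block
rescale the sums of the block, so by i) they rescale the new letters in the same
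way. Hence the result is again a chain. A \emph{merging} replaces two adjacent
letters of the same colour by their sum, and the result is a chain as well.
Neither move changes the sums.

Any two reduced words of $w$ are related by braid moves, which proves ii). If
$ws_j<w$, then some reduced word of $w$ ends with $j$, and a further letter of
colour $j$ can be merged with the last one. This proves iii) by induction.
\end{proof}

Let $e$ have type $w_0$. For each $j$ there is a reduced word of $w_0$ which begins
with $j$, and two such words are related by braid moves which do not involve the
first position. So the \emph{first letter of colour $j$} is a well defined
operator, which we denote by $a_j(e)$. The last letter of colour $j$ is well
defined for the same reason. Both are covariant under unitary conjugation and
rescaling.

\begin{propn}\label{TYPE}
There is no non--zero intertwiner between families of different types.
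Consequently, the subspaces $\CH_w$ of a standard family are unique and are
preserved by every unitary which rescales the family. The restriction of a
standard family to a reducing subspace is standard.
\end{propn}

\begin{proof}
By Theorem~\ref{REC}, a subspace which reduces a family of type $w$ reduces its
letters. In view of the polar decomposition, it is therefore enough to show that a
family $e$ on a non--zero space cannot have two types $w\ne w'$. Suppose that it
does, with chains $x$ and $x'$, and let $\ell(w')\le\ell(w)$.

Append a reduced word of $w^{-1}w_0$ to both words. The first Demazure product
becomes $w_0$. The second becomes some $u\ne w_0$, since a word of length at most
$N$ with Demazure product $w_0$ must be a reduced word of $w_0$. Append, further,
a reduced word of $u^{-1}w_0$, and let $j$ be its last index.

Realize all the appended indices by a chain $y_1,\dots,y_n$ on an auxiliary space.
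Let this space also carry operators $K_i$ which satisfy \eqref{borel} with each
letter of colour $j'$ in place of $e_{j'}$. Then $(x_k\ot K_{j_k},\,1\ot y_l)$ is a
chain, and so is its analogue for $x'$. The two chains have the same sums, which
are of type $w_0$.

We compute the last letter of colour $j$ of these sums in two ways. Without $y_n$,
the second chain has Demazure product $w_0s_j$, so the last letter is $1\ot y_n$.
Without $y_n$, the first chain already has Demazure product $w_0$, so the last
letter is $c+1\ot y_n$ with $c$ positive. This is a contradiction.
\end{proof}

\begin{rem}\label{TWIST}
Let $e$ be standard, and let commuting positive operators $K_i$ satisfy
$K_ie_j=q^{\epsilon(\alpha_i,\alpha_j)}e_jK_i$ with a fixed sign $\epsilon$. By
Propositions~\ref{MOVES} and~\ref{TYPE}, the $K_i$ and the letters form a Weyl
system on each $\CH_w$. The monomials $\no{K_{j_k}x_k}$ again satisfy
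\eqref{chain}, because the form $(\,\cdot\,,\cdot\,)$ is symmetric. The ratios
$r_l$ are unchanged and commute with the $K_i$. By \eqref{AB}, the twisted family
$\no{K_je_j}$ is therefore standard, with the same subspaces $\CH_w$.
\end{rem}

\section{Classification of integrable families}

We will approximate an arbitrary integrable family by standard ones. So we begin
by showing that the class of standard families is closed.

\subsection{Limits of standard families}

\begin{propn}\label{LIM}
Let $e$ be a family on $\CH$ and let $e^{(n)}$ be standard families on $\CH_n$.
Suppose that there are isometries $J_n\colon\CH\to\CH_n$ such that
\begin{equation}\label{conv}
 \varphi(e_j^{(n)})\,J_n-J_n\,\varphi(e_j)\ \longrightarrow\ 0
 \quad\text{strongly}
\end{equation}
for all $j$ and all functions $\varphi(t)=S_j(\lambda t)$, $\lambda>0$. Then $e$ is
standard.
\end{propn}

\begin{proof}
\emph{Step 1.} The bounded continuous functions satisfying \eqref{conv} form a
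uniformly closed algebra. By dominated convergence it contains the averages
$\int h(\lambda)S_j(\lambda t)\,d\lambda/\lambda$ with $h\in C_c^\infty(0,\infty)$.
By unitarity it also contains their complex conjugates. The averages vanish at
infinity, by \eqref{asym} and the Riemann--Lebesgue lemma. They have no common
zero. They separate points, because $S_j(\lambda t)=S_j(\lambda t')$ for all
$\lambda$ and some $t<t'$ would force $S_j\equiv S_j(0)$. By the Stone--Weierstrass
theorem, \eqref{conv} holds for all $\varphi\in C_0[0,\infty)$.

\emph{Step 2.} Fix a free ultrafilter on $\mathbb N$, and let $\hat\CH_w$ be the
ultraproduct of the spaces $(\CH_n)_w$. The $J_n$ define an isometry
$J\colon\CH\to\bigoplus_w\hat\CH_w$. Fix $w$ and a reduced word of it, and let
$x_k^{(n)}$ be the letters on $(\CH_n)_w$. For a bounded Borel function $\varphi$
on $\R$, let $\pi_k(\varphi)$ be the operator on $\hat\CH_w$ given by the sequence
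$\varphi(\log x_k^{(n)})$. Let $P_k^-$, $P_k^0$, $P_k^+$ be the strong limits, as
$R\to\infty$, of the projections
\[
 \pi_k(1_{(-\infty,-R)})\,,\qquad \pi_k(1_{[-R,R]})\,,\qquad
 \pi_k(1_{(R,\infty)})\,.
\]
They are mutually orthogonal, and their sum is $1$.

We claim that they commute with $\pi_l(\varphi)$ for every $l$ and every bounded
uniformly continuous $\varphi$. Let first $\varphi(\xi)=\int e^{\ii t\xi}d\mu(t)$,
where $\mu$ is a finite measure on $[-c,c]$. By \eqref{chain}, the operator
$\varphi(\log x_l^{(n)})$ moves spectral supports with respect to
$\log x_k^{(n)}$ by at most $2\gamma c$. This property survives bounded pointwise
limits, so it holds for every bounded $\varphi$ whose Fourier transform is
supported in $(-c,c)$. For such $\varphi$, the operator $\pi_l(\varphi)$ preserves
the ranges of all three projections. As $c$ varies, these functions are uniformly
dense among the bounded uniformly continuous ones, and the claim follows. In
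particular, all the projections $P_k^{\pm}$, $P_l^0$ commute with each other.

For a set $E$ of positions, let $\hat\CH_{w,E}$ be the range of
$\prod_{k\in E}P_k^0\prod_{k\notin E}P_k^-$. For $k\in E$, the unitary group
$\pi_k(e^{\ii t\xi})$ preserves this subspace and is strongly continuous on it.
Write it as $y_k^{\ii t}$. The operators $y_k$, $k\in E$, form a chain. On
$\hat\CH_{w,E}$ we have
\[
 \pi_k\bigl(S_{j_k}(\lambda e^{\xi})\bigr)=
 \begin{cases}S_{j_k}(\lambda y_k),&k\in E,\\ 1,&k\notin E.\end{cases}
\]
The first line follows by uniform approximation on each $[-R,R]$ by trigonometric
polynomials, and the second from $S_j(0)=1$. Let $\hat e$ be the family on
$\bigoplus_{w,E}\hat\CH_{w,E}$ formed by the sums of all these chains. It is
standard by Proposition~\ref{MOVES}. By \eqref{exp}, the sequence
$S_j(\lambda e_j^{(n)})$ acts on this space as $S_j(\lambda\hat e_j)$.

\emph{Step 3.} We show that the range of $J$ lies in this space. The function
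$g_R(t)=t/(R+t)$ is operator monotone, and $x_k^{(n)}\le e_j^{(n)}$ for $j=j_k$.
Let $\psi\in\CH$, and let $\psi_n$ be the component of $J_n\psi$ in $(\CH_n)_w$.
Then
\[
 \|1_{(R,\infty)}(x_k^{(n)})\,\psi_n\|^2\le
 2\,\langle g_R(e_j^{(n)})J_n\psi,J_n\psi\rangle\ \longrightarrow\
 2\,\langle g_R(e_j)\psi,\psi\rangle
\]
by Step 1, since $1-g_R\in C_0[0,\infty)$. The right hand side tends to zero as
$R\to\infty$. So $P_k^+$ annihilates the component of $J\psi$ in $\hat\CH_w$.

Now \eqref{conv} gives $S_j(\lambda\hat e_j)J=JS_j(\lambda e_j)$. By Step 1,
applied to a constant sequence, $J$ intertwines $e$ and $\hat e$. Hence $e$ is
standard by Proposition~\ref{TYPE}.
\end{proof}

\subsection{Inverses of first letters}

Fix a non--zero Hilbert space $\CK$ with a Weyl system
$K_j,\,b_1,\dots,b_N,\,y_1,\dots,y_N$ of the following kind. The sequence $(b,y)$
is a chain, the word of each half is a reduced word of $w_0$, and \eqref{borel}
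holds with each letter of colour $j$ in place of $e_j$. Let $B$ and $Y$ be the sums
of $b$ and of $y$.

\begin{propn}\label{ROT}
The families $a_j(B)^{-1}$ and $X_j=\no{K_j\,a_j(B)^{-1}}$ are standard.
\end{propn}

\begin{proof}
By Remark~\ref{TWIST} it suffices to treat the first family. We absorb the letters
$y_l$ into $b$ one at a time and record how the first letters change. Let
$F^{(l)}$ be the sums of $(b,y_1,\dots,y_l)$. They have type $w_0$.

Suppose that $(c_1,\dots,c_N,y_l,\dots,y_N)$ is a chain, where $c$ has a reduced
word and the sums $F^{(l-1)}$. Let $y_l$ have colour $j$. For $i\ne j^*$ we have
$s_iw_0\alpha_j<0$, so some reduced word of $w_0$ begins with $i$ and ends with
$j$. For that word, merging $y_l$ affects the last letter only. Hence
$a_i(F^{(l)})=a_i(F^{(l-1)})$.

Now let the word of $c$ begin with $j^*$, and put $u=c_1$. Since
$s_{j^*}w_0s_j=w_0$, the chain $(c_2,\dots,c_N,y_l)$ has a reduced word of $w_0$.
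Braid moves turn it into a chain $(v,c_2',\dots,c_N')$ in which $v$ has colour
$j^*$. Merging gives the new chain
\begin{equation}\label{new}
 (u+v,\ c_2',\dots,c_N',\ y_{l+1},\dots,y_N)\,,
\end{equation}
so that $a_{j^*}(F^{(l)})=u+v$. Put
\[
 r=\no{u^{-1}v}\,,\qquad z_l=S_j(r)\,\no{r\,u^{-1}}\,S_j(r)^{-1},
\]
and assign to $z_l$ the colour $j^*$ (note that $q_{j^*}=q_j$). The second formula
in \eqref{sum} gives $\no{ru^{-1}}+u^{-1}=S_j(r)^{-1}u^{-1}S_j(r)$. Conjugating it
by $S_j(r)$, we obtain
\begin{equation}\label{tel}
 u^{-1}=z_l+(u+v)^{-1}.
\end{equation}

The operator $r$ commutes with all letters of \eqref{new} except the first, and
$u+v=S_j(r)uS_j(r)^{-1}$. It follows that $z_l^{\ii t}$ rescales the whole chain
\eqref{new} by $\kappa_i=e^{\gamma(\alpha_{j^*},\alpha_i)t}$. By
Proposition~\ref{MOVES}, it rescales all the subsequent chains by the same
factors. Hence it multiplies each later $z_p$ of colour $i$, as well as
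$a_i(F^{(N)})^{-1}$, by $\kappa_i^{-1}$. Thus $z_1,\dots,z_N$ is a chain. Denoting
its sums by $Z_j$, we get from \eqref{tel} and \eqref{exp}
\begin{equation}\label{tel2}
 S_j\bigl(\lambda\,a_j(B)^{-1}\bigr)=
 S_j(\lambda Z_j)\;S_j\bigl(\lambda\,a_j(B+Y)^{-1}\bigr)\,.
\end{equation}

Next we replace $y$ by $ny$ and let $n\to\infty$. Let $j_k$ be the colour of $b_k$,
and put
\[
 V_{n,k}=S_{j_k}\bigl(n^{-1}\,\no{b_k\,a_{j_k}(Y)^{-1}}\bigr)^{-1},\qquad
 V_n=V_{n,N}\cdots V_{n,1}\,.
\]
Write $Y$ as the sums of a chain which begins with $a_{j_k}(Y)$. By \eqref{sum},
conjugation by $V_{n,k}$ adds $n^{-1}b_k$ to the first letter of this chain. It
fixes the other letters, and it fixes $b_1,\dots,b_{k-1}$. Hence
$V_nYV_n^{-1}=n^{-1}B+Y$, and so
\[
 a_j(B+nY)^{-1}=n^{-1}\,V_n\,a_j(Y)^{-1}\,V_n^{-1}.
\]
Since $V_n\to1$ strongly, the last factor in \eqref{tel2} tends strongly to $1$.
The families $Z$ are standard for every $n$, so Proposition~\ref{LIM} applies with
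$J_n=1$.
\end{proof}

\begin{rem}
Proposition~\ref{ROT} is an operator counterpart of the invariance, under rotation
of a triangle, of the cluster structure on triples of flags~\cite{GS}.
\end{rem}

\subsection{Reduction to rank two}

\begin{thm}\label{MAIN}
For a family $e$ of non--negative operators on $\CH$, the following are
equivalent:\\
i) $e$ is integrable;\\
ii) every pair $(e_i,e_j)$ is standard;\\
iii) $e$ is standard.\\
If they hold, the decomposition $\CH=\bigoplus_w\CH_w$ is unique, and so is the
chain on $\CH_w$ for each reduced word of $w$.
\end{thm}

\begin{proof}
Discarding the letters of other colours and using Proposition~\ref{MOVES}, we see
that iii) implies ii). By Proposition~\ref{PAIR}, ii) implies i). Uniqueness was
proved in Section~3. It remains to derive iii) from i).

Consider the unitary $E=E(e,b)$ on $\CH\ot\CK$. By i), it is not changed by braid
moves on $b$. So, for a given $j$, we may compute it from a chain with
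$b_1=a_j(B)$. By \eqref{borel} and \eqref{chain}, the operator
$X_j=\no{K_jb_1^{-1}}$ commutes with $b_2,\dots,b_N$, and $X_jK_j=q_j^2K_jX_j$.
Therefore only the first factor in \eqref{E} acts on $1\ot X_j$. Apply \eqref{sum}
with $u=1\ot X_j$, $v=e_j\ot K_j$ and $r=e_j\ot b_1$:
\begin{equation}\label{absorb}
 F_j:=E\,(1\ot X_j)\,E^{-1}=1\ot X_j+e_j\ot K_j\,.
\end{equation}
(On $\ker e_j\ot\CK$ this identity is trivial.) The unitary $E$ is the same for all
$j$. Hence the family $F$ is standard by Proposition~\ref{ROT}. By \eqref{exp},
\begin{equation}\label{SF}
 S_j(\lambda F_j)=\bigl(1\ot S_j(\lambda X_j)\bigr)\,S_j(\lambda\,e_j\ot K_j)\,.
\end{equation}

The joint spectrum of the operators $\log K_j$ is all of $\R^I$, because the
imaginary powers of the $b_k$ translate it in every direction. Choose a unit
vector in the spectral subspace where all $|\log K_j|\le1/n$. The imaginary powers
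of the $K_i$ preserve this subspace, and their products rescale $X$ by arbitrary
factors. Applying such a product, we obtain a unit vector $\xi_n$ in the same
subspace with $\|1_{(1/n,\infty)}(X_j)\,\xi_n\|\le1/n$ for all $j$.

Put $J_n\psi=\psi\ot\xi_n$. Then $S_j(\lambda X_j)\xi_n-\xi_n\to0$, and
\[
 \bigl\|S_j(\lambda\,e_j\ot K_j)J_n\psi-J_nS_j(\lambda e_j)\psi\bigr\|\le
 \sup_{|\log\kappa|\le1/n}
 \bigl\|S_j(\lambda\kappa e_j)\psi-S_j(\lambda e_j)\psi\bigr\|\ \to\ 0\,.
\]
By \eqref{SF}, condition \eqref{conv} holds with $e^{(n)}=F$.
Proposition~\ref{LIM} now shows that $e$ is standard.
\end{proof}

\begin{rem}
Products of the form \eqref{E} appear in the factorization of the R--operator
in~\cite{I3}, and a fundamental unitary modelled on them implements the coproduct
in~\cite{DJM}. Eq.~\eqref{absorb} is of the same nature. What matters here is that
it holds for a family $e$ whose structure is not yet known.
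\end{rem}

\section{Irreducible representations}

\subsection{The algebras $\Un$, $\Ub$, and $\Oq$}

\begin{defn}
An integrable representation of $\Un$ is an integrable family $e$. For $\Ub$ we
add positive operators $K_j$ satisfying \eqref{borel}. For $\Oq$ we add,
further, a second integrable family $e'$ which commutes strongly with $e$ and
satisfies \eqref{borel} with the same $K_j$.
\end{defn}

The last set of relations is that of the Gauss coordinates on the quantum group.
For $SL_q(2,\R)$, with the usual generators $a,b,c,d$, these coordinates are
$K=a^2$, $e=\no{a^{-1}b}$ and $e'=\no{c\,a^{-1}}$.

\begin{thm}\label{IRR}
The equivalence classes of irreducible integrable representations of $\Un$, $\Ub$,
and $\Oq$ are in bijection with the data \eqref{list}. In each of them the
families are the sums of chains with reduced words of $w$ (and $w'$). These
letters, together with the $K_j$ when present, form an irreducible Weyl system
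with central character $\chi$.

Every integrable representation is of type~I. On a separable space it is a direct
integral of irreducible ones, with a unique measure class and multiplicity
function.
\end{thm}

\begin{proof}
By Theorems~\ref{REC} and~\ref{MAIN} and Proposition~\ref{TYPE}, a representation
splits into a finite direct sum according to the types of its families. On each
summand the letters and the $K_j$ form a Weyl system, which has the same
intertwiners as the representation. Summands of different types are disjoint.
Conversely, every such Weyl system defines an integrable representation.

By the Stone--von Neumann theorem, Weyl systems with given commutation relations
are of type~I, and the irreducible ones are labelled by the characters of the
group of central monomials. It remains to find these monomials.

Define $K_\mu$ for $\mu\in\fh$ by multiplicativity, with $K_{\alpha_j}=K_j$.
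Consider $\no{K_\mu x_1^{c_1}\cdots x_m^{c_m}}$ with real $c_k$, and put
\[
 \beta_l=\sum_{k\le l}c_k\alpha_{j_k}\,,\qquad\beta=\beta_m\,,\qquad
 \nu_l=\tfrac12(\mu-\beta)+\beta_l\,.
\]
This monomial commutes with $x_l$ if and only if
$(\nu_{l-1}+\nu_l,\alpha_{j_l})=0$, that is, $\nu_l=s_{j_l}\nu_{l-1}$. So the
monomials which commute with the chain are parametrized by $\nu=\nu_0\in\fh$, and
for them
\begin{equation}\label{centre}
 \mu=w^{-1}\nu+\nu\,,\qquad\beta=w^{-1}\nu-\nu\,.
\end{equation}
For $\Un$ we need $\mu=0$, that is, $\nu\in\ker(w+1)$. For $\Ub$, commutation with
the $K_j$ requires $\beta=0$, that is, $\nu\in\ker(w-1)$. For $\Oq$ the second
chain contributes $\nu'$, $\mu'$, $\beta'$, and we need $\mu=\mu'$ and
$\beta+\beta'=0$. These equations say that $\nu=w\nu'$ and $\nu'=w'\nu$, so their
solutions are parametrized by $\nu\in\ker(ww'-1)$.
\end{proof}

We denote the irreducible representations of $\Ub$ by $\pi_{w,\chi}$. The
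Schr\"odinger realization of $\pi_{w,\chi}$ acts on $L^2(\R^d)$ with
$2d=\ell(w)+\operatorname{rank}(w-1)$.

\begin{rem}
The types mirror Lusztig's decomposition of the totally non--negative part of a
split real group into cells~\cite{L2}. For the compact real form, Soibelman's
list~\cite{So} involves one element of $W$. For the split form we find a pair.
\end{rem}

\subsection{Ip's conjecture}

In this subsection $\fg$ is simply laced, and $\gamma=\pi b^2$ with $b^2$
irrational, as in~\cite{I2}. The conjecture concerns irreducible representations of
$\Ub$ by positive operators in which \eqref{borel} holds in Weyl form and
conditions i) and ii) of Proposition~\ref{SERRE} hold for each edge. As in the Weyl
form of the other relations, commuting generators are understood to commute
strongly. We call such representations \emph{admissible}.

We need three facts about $\CP_\lambda$ from
\cite[Sections~2.2, 2.4 and Theorem~3.1]{I2}.

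(a) For a reduced word $(j_1,\dots,j_N)$ of $w_0$, the lowering generators act on
$L^2(\R^N)$ by $f_j=\sum_{j_k=j}(y_k^++y_k^-)$, where
\[
 y_k^\pm=\exp\pi b\Bigl(2p_k\pm\bigl(v_k+\sum_{l<k}a_{j_kj_l}v_l+2\lambda_{j_k}
 \bigr)\Bigr),\qquad p_k=\frac1{2\pi\ii}\,\frac{\partial}{\partial v_k}\,.
\]

(b) The unitary braid group operator associated with $w_0$ conjugates $e_j$ into
$\no{f_{j^*}K_{j^*}^{-1}}$.

(c) A change of $\lambda$ leaves the $e_j$ unchanged and multiplies the $K_j$ by
arbitrary positive constants. It does not change the equivalence class of the
restriction to $\Ub$.

\begin{thm}\label{IP}
Let $\fg$ be simply laced of rank at least two.\\
i) The irreducible admissible representations of $\Ub$ are exactly the
$\pi_{w,\chi}$ such that $w\ge s_is_js_i$ in the Bruhat order for every edge
$\{i,j\}$.\\
ii) The restriction of $\CP_\lambda$ to $\Ub$ is a multiple of
$\int^\oplus\pi_{w_0,\chi}\,d\chi$, where $d\chi$ is the Lebesgue measure on
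$\ker(w_0-1)^*$.\\
iii) Ip's conjecture holds for $A_2$ and fails whenever the rank is at least
three. It fails even if one requires a single invariant core for all the operators
$K_j$, $e_j$, $e_{ij}$.
\end{thm}

\begin{proof}
i) An admissible representation is integrable, by Propositions~\ref{SERRE}
and~\ref{PAIR}. So an irreducible one is some $\pi_{w,\chi}$. In $\pi_{w,\chi}$,
the type of the pair $(e_i,e_j)$ is the Demazure product of the subword formed by
the indices $i,j$. It equals $s_is_js_i$ if and only if $w\ge s_is_js_i$. Now apply
Proposition~\ref{SERRE} in both directions.

ii) The canonical commutation relations show that
$(y_N^+,\dots,y_1^+,y_1^-,\dots,y_N^-)$ is a chain. Its Demazure product is $w_0$,
so the family $f$ has type $w_0$. By (b) and Remark~\ref{TWIST}, so does $e$. Thus
only the $\pi_{w_0,\chi}$ occur. By \eqref{centre}, the central monomial labelled
by $\nu$ contains the factor $K_{2\nu}$. Hence rescalings of the $K_j$ produce all
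translations of $\chi$. By (c), the measure class and the multiplicity function
are translation invariant, as required.

iii) For $A_2$, part i) leaves only $w=w_0$. In general, split $I=I_+\sqcup I_-$ so
that every edge joins $I_+$ to $I_-$. Let $c_\pm$ be the product of the simple
reflections in $I_\pm$, and put $w=c_+c_-c_+$. Recall that the alternating product
of $h$ factors $c_\pm$, where $h$ is the Coxeter number, is a reduced expression
of $w_0$. In rank at least three we have $h\ge4$. So the expression for $w$ is
reduced, and $w\ne w_0$. By i), the representation $\pi_{w,\chi}$ is admissible. By
ii) and Proposition~\ref{TYPE}, it is not a summand of $\CP_0$.

In this representation each $e_j$ is a letter or a sum of two letters, and each
$e_{ij}$ is a monomial. As in the proof of Proposition~\ref{SERRE}, the common
domain of all monomials is an invariant core for all of them.
\end{proof}

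\section{Conclusion}

Powers of coproducts, which serve as R--operators in lattice models, also contain
enough information to reconstruct a chain from its sums. Starting from this fact,
we have shown that the integrated Serre relations in rank two force an arbitrary
family of non--negative operators to come from chains. The Stone--von Neumann
theorem for $\Ub$ therefore takes the form of a list indexed by the Weyl group.
The representations predicted by Ip make up the part of this list which belongs to
the longest element.

Two limitations should be stated. For a double or triple edge, integrability is
understood in the sense of Definition~\ref{INT}; we have not derived it from Weyl
relations between root vectors, as we did for a simple edge. Also, we have not
classified the representations of the whole algebra $\mathcal U_q(\fg)$.
Theorem~\ref{MAIN} describes their two halves, when these are integrable, but not
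the ways in which the halves can be combined.

\appendix
\section{Appendix}

\subsection{Quantum dilogarithm}\label{ApA}

For $\theta=\pi\omega^2$, Faddeev's quantum dilogarithm is given by
\[
 S(e^\xi)=\exp\int_{\R+\ii0}
 \frac{e^{-\ii t\xi/\pi\omega}}{4\sinh(\omega t)\,\sinh(t/\omega)}\,\frac{dt}{t}\,.
\]
The function $S_j$ corresponds to $\theta=\gamma_j$. We use the following known
properties of $\Phi(\xi)=S(e^\xi)$ (see \cite{FKV,W}). It is analytic and has no
zeros for $|\operatorname{Im}\xi|<\pi+\theta$, and
\[
 \overline{\Phi(\xi)}\,\Phi(\bar\xi)=1\,,\qquad
 \Phi(\xi-\ii\theta)=(1+e^\xi)\,\Phi(\xi+\ii\theta)\,.
\]
With $G(\xi)=e^{\ii\xi^2/4\theta}$ we have, uniformly in closed substrips,
\begin{equation}\label{asym}
 \Phi\to1\quad(\operatorname{Re}\xi\to-\infty)\,,\qquad
 \Phi/G\to\mathrm{const}\ne0\quad(\operatorname{Re}\xi\to+\infty)\,.
\end{equation}
Finally, if $ur=e^{2\ii\theta}ru$, then the pentagon identity
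$S(r)S(u)=S(u)S(\no{ur})S(r)$ holds.

The case $n=1$ of the next lemma is well known (see \cite{W,By,DSSV}). It gives
\eqref{sum}, and together with the pentagon identity it gives \eqref{exp}. The case
$n=2$ is needed for $G_2$.

\begin{lem}\label{DIL}
Let $u,r$ be positive, with $ur=e^{\pm2\ii n\theta}ru$ in the sense of
\eqref{weyl}, where $n\ge1$ is an integer and $n\theta<\pi$. Define $C_k>0$ by
$\prod_{l=1}^n(1+e^{\ii(n+1-2l)\theta}t)=\sum_kC_kt^k$. Then
\begin{equation}\label{binom}
 S(r)^{\pm1}\,u\,S(r)^{\mp1}=\sum_{k=0}^nC_k\,\no{u\,r^k}
\end{equation}
as a sum of forms. For $n=1$, the domain of this operator is
$\Dom u\cap\Dom\no{ur}$.
\end{lem}

\begin{proof}
Complex conjugation exchanges the two signs, so we take the upper one. By the
Stone--von Neumann theorem we may assume that $r=e^\xi$ on $L^2(\R)$, and that
$u^{1/2}\psi(\xi)=\psi(\xi+\ii n\theta)$ on the Hardy space $H^2$ of the strip
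$0<\operatorname{Im}\xi<n\theta$. Then $\no{ur^k}=G^{k/n}uG^{-k/n}$.

By \eqref{asym}, $|\Phi|^{-1}$ is comparable with $1+|G|^{-1}$ in the closed strip.
So $\psi/\Phi\in H^2$ if and only if $\psi/G^{k/n}\in H^2$ for all $k=0,\dots,n$.
Thus the two sides of \eqref{binom} have the same form domain. The forms coincide
because, for real $\xi$,
\[
 |\Phi(\xi+\ii n\theta)|^{-2}=\frac{\Phi(\xi-\ii n\theta)}{\Phi(\xi+\ii n\theta)}
 =\sum_kC_k\,e^{k\xi}=\sum_kC_k\,|G(\xi+\ii n\theta)|^{-2k/n}.
\]
For the last assertion, use the same comparison in the strip of width
$2\theta<\pi+\theta$.
\end{proof}

\subsection{Proof of Lemma~\ref{BRAID}}\label{ApB}

The lemma is a quantum version of Lusztig's change of coordinates. Its algebraic
form is known \cite{I1,I3}, and an operator treatment of the classical types is
given in~\cite{DJM}. We give a direct verification which includes $G_2$.

The case $m_{ij}=2$ is trivial. If $m_{ij}$ is $4$ or $6$, we may assume that the
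first letter is long. Indeed, a chain read backwards is a chain on the complex
conjugate Hilbert space. So let $i$ be the colour of $x_1$, with $q_i=q_j^d$ and
$d\in\{1,2,3\}$.

Write $\langle x,y\rangle=c$ if $xy=q_j^{c}yx$. We omit the colons and treat
monomials as commuting symbols. The expression $(1+r)^2$ stands for
$1+[2]r+r^2$, where $[2]=2\cos\gamma_j$. For a monomial $r$, declared either
\emph{long} ($\delta=d$) or \emph{short} ($\delta=1$), let $T_r$ be conjugation by
$S(r)^{-1}$ with $\theta=\delta\gamma_j$. By Lemma~\ref{DIL}, for $n\ge0$ and
$n\theta<\pi$,
\begin{equation}\label{rule}
 T_r\colon\quad
 \begin{cases}
 u(1+r)^n\mapsto u,&\text{if }\langle u,r\rangle=2\delta n,\\
 u\mapsto u(1+r)^n,&\text{if }\langle u,r\rangle=-2\delta n.
 \end{cases}
\end{equation}
Below $n\le1$, except for short $r$ in type $G_2$, where $n\le2$ and
$\theta=\gamma/3$.

In each case we find a composition $T$ of such maps which takes the sums of $x$ to
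the sums of a chain $y$ with the other word. Then $T^{-1}(y)$ is the required
chain. Put $A=x_3/x_1$, $B=x_4/x_2$, $C=x_5/x_3$ and $D=x_6/x_4$, as far as these
are defined.

\medskip\noindent
\emph{Type $A_2$.} Here $\langle x_1,A\rangle=2$ and $\langle x_2,A\rangle=-2$. The
map $T_A$ takes $\bigl(x_1(1+A),\,x_2\bigr)$ to $\bigl(x_1,\,x_2(1+A)\bigr)$, and
$y=(x_2A,\,x_1,\,x_2)$.

\medskip\noindent
\emph{Type $B_2$.} Here $A$ is long and $B$ is short. We have
$\langle x_1,A\rangle=4$, $\langle x_1,B\rangle=0$, $\langle x_2,B\rangle=2$, and
$\langle x_2,A\rangle=\langle A,B\rangle=-4$. The maps $T_A$, $T_B$, $T_{A^{-1}}$,
applied in this order, give
\begin{align*}
 \bigl(x_1(1+A),\,x_2(1+B)\bigr)&\mapsto\bigl(x_1,\,x_2(1+A+B)\bigr)
 \mapsto\bigl(x_1,\,x_2(1+A+AB)\bigr)\\
 &\mapsto\bigl(x_1(1+A^{-1}),\,x_2A(1+B)\bigr),
\end{align*}
and $y=(x_2AB,\ x_1A^{-1},\ x_2A,\ x_1)$.

\medskip\noindent
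\emph{Type $G_2$.} Here $\langle x_1,x_2\rangle=-3$, $\langle x_1,A\rangle=6$,
$\langle A,C\rangle=6$, and $x_1$ commutes with $B$, $C$, $D$. For
$u=x_2A^{n_1}B^{n_2}C^{n_3}D^{n_4}$ we have
\begin{equation}\label{pair}
\begin{aligned}
 \langle u,A\rangle&=-6+6n_2-6n_3\,,&\quad
 \langle u,B\rangle&=2-6n_1+6n_3-2n_4\,,\\
 \langle u,C\rangle&=6n_1-6n_2+6n_4\,,&
 \langle u,D\rangle&=2n_2-6n_3\,.
\end{aligned}
\end{equation}
The monomials $A^{\pm1}$ and $C^{\pm1}$ are long, while $(BC)^{\pm1}$ and $BD$ are
short. We write the sum of colour $j$ as $x_2(P+AQ)$. Each row below is obtained
from the preceding one by $T_r$, using \eqref{rule} and \eqref{pair}.
\[
\begin{array}{r|c|l|l}
 &r&P&Q\\ \hline
 0&&1+B+BD&0\\
 1&C&1+B+BC+BD&0\\
 2&A&1+B+BC+BD&1+BC\\
 3&C^{-1}&1+BC+BD&C^{-1}+1+BC\\
 4&BC&1+BD&C^{-1}+[2]B+B^2C+1\\
 5&C&1+BD&C^{-1}+[2]B+B^2C+B^2C^2\\
 6&(BC)^{-1}&B^{-1}C^{-1}+1+BD&BC+B^2C+B^2C^2\\
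 7&C^{-1}&B^{-1}C^{-2}+B^{-1}C^{-1}+1+BD&BC+B^2C^2\\
 8&BD&B^{-1}C^{-2}+B^{-1}C^{-1}+1&BC+B^2C^2+B^2CD\\
 9&BC&B^{-1}C^{-2}+[2]C^{-1}+B+B^{-1}C^{-1}&BC+B^2CD\\
 10&C&B^{-1}C^{-2}+[2]C^{-1}+B+BC&BC+B^2CD\\
 11&(BC)^{-1}&1+B+BC&1+BC+B^2CD\\
 12&C^{-1}&1+BC&C^{-1}+1+BC+B^2CD\\
 13&A^{-1}&0&C^{-1}+1+BC+B^2CD\\
 14&C&0&C^{-1}+BC+B^2CD
\end{array}
\]
The sum of colour $i$ starts as $x_1(1+A+AC)$. Steps 1 and 2 turn it into
$x_1(1+A)$ and then into $x_1$. Steps 3--12 fix it. Steps 13 and 14 turn it into
$x_1(1+A^{-1})$ and then into $x_1(1+A^{-1}+A^{-1}C)$. The final pair consists of
the sums of
\[
 y=\bigl(x_2AB^2CD,\ \ x_1A^{-1}C,\ \ x_2AC^{-1},\ \ x_1A^{-1},\ \ x_2ABC,\ \
 x_1\bigr).
\]
The pairings listed above show that $y$ is a chain with word $(j,i,j,i,j,i)$.
\hfill$\square$

\begin{thebibliography}{DSSV}
\small
\bibitem[Be]{Be} A.~Berenstein, \emph{Group-like elements in quantum groups, and
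Feigin's conjecture}, arXiv:q-alg/9605016.
\bibitem[By]{By} A.~G.~Bytsko, \emph{Baxterization of $GL_q(2)$ and its application
to the Liouville model and some other models on a lattice}, arXiv:0712.3301.
\bibitem[DJM]{DJM} K.~De~Commer, G.~Janssens, W.~Malfait, \emph{Haar measure for
totally positive split real semisimple quantum groups of classical type},
arXiv:2610.13213.
\bibitem[DSSV]{DSSV} K.~De~Commer, G.~Schrader, A.~Shapiro, C.~Voigt, \emph{Quantum
$SL^+(N,\R)$ as a locally compact quantum group}, arXiv:2512.21579.
\bibitem[FKV]{FKV} L.~D.~Faddeev, R.~M.~Kashaev, A.~Yu.~Volkov, \emph{Strongly
coupled quantum discrete Liouville theory.~I}, Commun. Math. Phys. {\bf 219} (2001)
199--219.
\bibitem[FI]{FI} I.~B.~Frenkel, I.~C.~H.~Ip, \emph{Positive representations of split
real quantum groups and future perspectives}, arXiv:1111.1033.
\bibitem[GS]{GS} A.~Goncharov, L.~Shen, \emph{Quantum geometry of moduli spaces of
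local systems and representation theory}, arXiv:1904.10491.
\bibitem[IM]{IM} K.~Iohara, F.~Malikov, \emph{Rings of skew polynomials and
Gel'fand--Kirillov conjecture for quantum groups}, Commun. Math. Phys. {\bf 164}
(1994) 217--237.
\bibitem[I1]{I1} I.~C.~H.~Ip, \emph{Positive representations of split real
simply-laced quantum groups}, arXiv:1203.2018; \emph{Positive representations of
non-simply-laced split real quantum groups}, arXiv:1205.2940.
\bibitem[I2]{I2} I.~C.~H.~Ip, \emph{On tensor products of positive representations
of split real quantum Borel subalgebra
$\mathcal U_{q\tilde q}(\mathfrak b_{\R})$}, arXiv:1405.4786.
\bibitem[I3]{I3} I.~C.~H.~Ip, \emph{Cluster realization of $\mathcal U_q(\fg)$ and
factorizations of the universal R-matrix}, arXiv:1612.05641.
\bibitem[I4]{I4} I.~C.~H.~Ip, \emph{Parabolic positive representations of
$\mathcal U_q(\fg_{\R})$}, arXiv:2008.08589.
\bibitem[IT]{IT} I.~C.~H.~Ip, H.~Tan, \emph{On the strong irreducibility of positive
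representations}, arXiv:2612.16352.
\bibitem[L1]{L1} G.~Lusztig, \emph{Tight monomials in quantized enveloping
algebras}, Israel Math. Conf. Proc. {\bf 7} (1993) 117--132.
\bibitem[L2]{L2} G.~Lusztig, \emph{Total positivity in reductive groups}, in: Lie
Theory and Geometry, Progr. Math. {\bf 123} (1994) 531--568.
\bibitem[Sc]{Sc} K.~Schm\"udgen, \emph{Integrable operator representations of
$\R_q^2$, $X_{q,\gamma}$ and $SL_q(2,\R)$}, Commun. Math. Phys. {\bf 159} (1994)
217--237.
\bibitem[So]{So} Ya.~S.~Soibelman, \emph{The algebra of functions on a compact
quantum group, and its representations}, Leningrad Math. J. {\bf 2} (1991)
161--178.
\bibitem[W]{W} S.~L.~Woronowicz, \emph{Quantum exponential function}, Rev. Math.
Phys. {\bf 12} (2000) 873--920.
\end{thebibliography}

\end{document}
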